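\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newcommand{\newpar}{\vspace{5mm}\par}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Linearly many mutually unbiased bases\\ in dimensions that are not prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number $N(d)$ of mutually unbiased bases in $\C^d$ is at most $d+1$, with equality when $d$ is a prime power. In all other dimensions, earlier constructions give $O(\sqrt d)$ bases. In this paper we show that the upper bound has the right order of magnitude in infinitely many dimensions that are not prime powers. For every $m$ whose prime divisors are all congruent to $1$ modulo $4$, we prove that $N(d)\geq c(m)\,d$ for all $d=m2^n$, with $c(m)>0$. For example, $N(d)\geq d/320+1$ when $d=5\cdot2^n$ and $n\geq15$. The bases come from Hadamard matrices with entries $\pm1,\pm i$, which we assemble from shifted copies of the $\Z_4$-Kerdock code and a finite object called a seed. We determine exactly which odd numbers $m$ admit a seed. Finally we obtain complex analogues of linked simplices, and explain why the method does not settle the corresponding real problem.
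\end{abstract}

\section{Introduction}
In \cite{CS}, Cameron and Seidel used quadratic forms over $\F_2$ to build linked systems of symmetric designs (LSSDs) with $v/2$ fibers of size $v=4^n$. These meet the bound of Noda \cite{Noda}. Calderbank, Cameron, Kantor and Seidel \cite{CCKS} showed that the same Kerdock sets, and their $\Z_4$-linear versions, give extremal sets of real and complex mutually unbiased bases (MUBs). Later, Kodalen \cite{Kodalen} identified optimistic LSSDs having Menon parameters with sets of regular unbiased Hadamard matrices, and found examples in which $v$ is not a power of two. These have far fewer than $v/2$ fibers, and he asked whether the linear upper bound can be improved for such $v$. The complex form of this question is a long-standing problem; see the survey \cite{MW}. The largest number $N(d)$ of MUBs in $\C^d$ is at most $d+1$, and Wootters and Fields \cite{WF} proved equality for prime powers. For other $d$, tensor products give $1+\min p^a$ bases, the minimum being over the prime powers exactly dividing $d$ \cite{KR}. Aschbacher, Childs and Wocjan \cite{ACW} showed that partitions of nice error bases can do no better. Wocjan and Beth \cite{WB} improved the bound in certain square dimensions using Latin squares, which yield at most $\sqrt d+1$ bases. Most recently, C\'ardenes Wuttig and Tindall \cite{CWT} improved it in several small dimensions and found $q+1$ bases in dimension $q(q+1)$ for prime powers $q\equiv3\pmod 4$. To our knowledge, no construction has given more than $O(\sqrt d)$ bases outside the prime powers.\newpar
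We prove that $N(d)\geq c(m)\,d$ for all $d=m2^n$ whenever every prime divisor of $m$ is congruent to $1$ modulo $4$ (Theorem \ref{main}). We begin by reviewing the Kerdock bases and recording how their inner products change under a certain relabeling. We then introduce ``seeds'' and show that a single seed gives linearly many MUBs in infinitely many dimensions. After an explicit family of examples, which gives $d/320+1$ bases in dimension $d=5\cdot 2^n$ for $n\geq15$, we construct seeds for every admissible $m$. We close by returning to linked simplices and describing the limits of the method. Our bases are complex and do not form complete sets; the question of \cite{Kodalen} for real bases remains open.

\section{Unbiased Hadamard matrices and the Kerdock bases}
Two orthonormal bases of $\C^d$ are \emph{unbiased} if $|\langle x,y\rangle|=1/\sqrt d$ for all $x$ in the first and $y$ in the second, where $\langle x,y\rangle=\sum x_j\overline{y_j}$. A \emph{quaternary Hadamard matrix} of order $d$ is a $d\times d$ matrix $K$ with entries in $\{\pm1,\pm i\}$ and $KK^*=dI$. Two such matrices $K$ and $K'$ are \emph{unbiased} if every entry of $K'K^*$ has modulus $\sqrt d$. The normalized rows of $w$ pairwise unbiased matrices, together with the standard basis, form $w+1$ MUBs.

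By a \emph{space} we mean a finite vector space $V$ over $\F_2$ with a nondegenerate symmetric bilinear form $x\cdot z$. Its \emph{characters} are the functions $x\mapsto(-1)^{x\cdot z}$, and its character table is a real Hadamard matrix. An \emph{array} is a function $f:V\to\C$; a function on a subset of $V$ is always extended by zero. We write
\[\widehat f(z)=\sum_{x\in V}f(x)(-1)^{x\cdot z}\]
and call $f$ \emph{perfect} if $|\widehat f|$ is constant. The constant is then $\|f\|=(\sum|f(x)|^2)^{1/2}$. A perfect array remains perfect when it is multiplied by a character or extended by zero to a larger space.\newpar
Now let $q=2^n$ and put $\psi(x)=(-1)^{\Tr x}$ for $x\in\F_q$. The field $\F_q$ has a self-dual basis over $\F_2$ \cite{SL}, so we may identify it with $\F_2^n$ in such a way that $\Tr(xy)$ is the usual dot product. Define $\omega(x)=i^{\wt(x)}$, where $\wt$ is Hamming weight. Then
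\begin{equation}\label{omega}
\omega(x+y)=\omega(x)\omega(y)\psi(xy),\qquad \sum_{x\in\F_q}\omega(x)=(1+i)^n.
\end{equation}
For $a,\sigma\in\F_q$, define $e_{a,\sigma}\in\C^q$ by
\[e_{a,\sigma}(x)=\omega(ax)\psi(\sigma x)\qquad(x\in\F_q).\]
For fixed $a$ these $q$ vectors are orthogonal. They are the usual bases obtained from the $\Z_4$-Kerdock code \cite{CCKS,KR}. We need the phases of their inner products when each label $\sigma$ in basis $a$ is shifted by $a\theta$.

\begin{lemma}\label{shift}
Let $a,b,\sigma,\tau\in\F_q$ with $a\neq b$. There exists $z\in\F_q$ such that, for all $\theta\in\F_q$,
\[\langle e_{a,\sigma+a\theta},e_{b,\tau+b\theta}\rangle=(1+i)^n\,\overline{\omega(z)}\;\overline{\omega(\theta)}\,\psi(z\theta).\]
\end{lemma}
\begin{proof}
Put $c=a+b$ and $z=(\sigma+\tau+\sqrt{bc})/c$. By \eqref{omega} and the identity $\psi(y^2)=\psi(y)$, we have $\omega(ax)=\omega(bx)\omega(cx)\psi(\sqrt{bc}\,x)$. Substituting $y=cx$, the inner product becomes
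\[\sum_y\omega(y)\psi((z+\theta)y)=\overline{\omega(z+\theta)}\sum_y\omega(y+z+\theta)=(1+i)^n\,\overline{\omega(z+\theta)}.\]
One more application of \eqref{omega} finishes the proof.
\end{proof}
The factor $\overline{\omega(\theta)}$ is the same for every pair of bases. This will allow one object of bounded size to serve all $\binom q2$ pairs at once.

\section{Seeds}
A \emph{seed} of size $M$ is a triple $(A,\varepsilon,H)$ with the following properties:
\begin{enumerate}[(i)]
\item $A$ is a set of $M$ points in a space $V$, and $\varepsilon:A\to\{\pm1,\pm i\}$;
\item $H$ is a real Hadamard matrix of order $M$ with columns indexed by $A$;
\item for any two rows $h,h'$ of $H$, equal or not, the array $\theta\mapsto h(\theta)h'(\theta)\varepsilon(\theta)$ is perfect.
\end{enumerate}
We call the seed \emph{quadratic, with $p$ terms,} if $\varepsilon(\theta)=i^{\ell(\theta)}(-1)^{Q(\theta)}$ on $A$, where $\ell$ is a linear form and $Q$ is an affine function plus $p$ products of two linear forms. In an exponent of $i$, an element of $\F_2$ is read as the integer $0$ or $1$.

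\subsection{Constructing MUBs from quadratic seeds}
\begin{theorem}\label{seedtoMUB}
If there is a quadratic seed of size $M$ with $p$ terms, then for every $n\geq2p+1$ there are $2^n$ pairwise unbiased quaternary Hadamard matrices of order $2^nM$.
\end{theorem}
\begin{proof}
Let $q=2^n$. We first find a linear map $L:V\to\F_2^n=\F_q$ and a character $\chi$ of $V$ such that
\begin{equation}\label{embed}
\overline{\omega(L\theta)}=\pm\varepsilon(\theta)\chi(\theta)\qquad(\theta\in A),
\end{equation}
with a constant sign. Start with the map whose only coordinate is $\ell$. If $u$ and $v$ are linear forms, then replacing a coordinate $\ell'$ by the three coordinates $\ell'+u$, $\ell'+v$, $\ell'+u+v$ multiplies $i^{\wt}$ by $(-1)^{uv+u+v+\ell'}$. Do this once for each product $uv$ in $Q$, and pad the resulting $2p+1$ coordinates with zeros. Since $\overline\omega/\omega$ is a character, \eqref{embed} follows.

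For $a\in\F_q$ we define a matrix $K_a$. Its rows are indexed by pairs $(h,\sigma)$, where $h$ is a row of $H$ and $\sigma\in\F_q$. Its columns are indexed by $A\times\F_q$, and its entries are
\begin{equation}\label{Ka}
K_a\big((h,\sigma),(\theta,x)\big)=h(\theta)\,e_{a,\sigma+aL\theta}(x).
\end{equation}
The inner product of row $(h,\sigma)$ of $K_a$ with row $(h',\tau)$ of $K_b$ is
\[\sum_{\theta\in A}h(\theta)h'(\theta)\,\langle e_{a,\sigma+aL\theta},e_{b,\tau+bL\theta}\rangle.\]
If $a=b$, this vanishes unless $\sigma=\tau$ and $h=h'$, so $K_a$ is a quaternary Hadamard matrix. If $a\neq b$, then Lemma \ref{shift} and \eqref{embed} turn it into
\[\pm(1+i)^n\,\overline{\omega(z)}\sum_{\theta\in A}h(\theta)h'(\theta)\varepsilon(\theta)\,\chi(\theta)\psi(zL\theta).\]
Here $\theta\mapsto\chi(\theta)\psi(zL\theta)$ is a character of $V$. By (iii) the last sum has modulus $\sqrt M$, so the inner product has modulus $\sqrt{qM}$.
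\end{proof}
Each $K_a$ is the tensor product of $H$ with a character table, multiplied by a diagonal matrix. Thus our bases have the ``phased Fourier--Hadamard'' form proposed in \cite{CWT}.

\subsection{Removing the quadratic restriction}
The next lemma enlarges a perfect array so that a chosen cubic monomial agrees with a quadratic polynomial on the new support.

\begin{lemma}\label{cubic}
Let $k=(k_1,k_2,k_3)$ denote three of the coordinates of $\theta\in V$. There is a map $\eta:\F_2^3\times\F_2^4\to\F_2^3$ satisfying
\begin{equation}\label{etak}
\eta(k,y)\cdot k+y_4k_1=k_1k_2k_3
\end{equation}
and having the following property. If $f$ is a perfect array on $V$, then so is the array $f'$ on $V\times\F_2^4\times\F_2^3$ given by
\[f'(\theta,y,\eta(k,y))=f(\theta)(-1)^{y_1y_2+y_3y_4}\]
and $f'=0$ elsewhere.
\end{lemma}
\begin{proof}
For $u\in\F_2^3$ put
\[c_1=k_2u_3+k_3u_2,\qquad c_2=k_1u_3+k_3u_1,\qquad c_3=k_1u_2+k_2u_1.\]
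Expanding, and using $x^2=x$ in $\F_2$, we find
\begin{equation}\label{crossid}
c_2c_3+k_1u_1c_1+k_2k_3u_1=k_1u_2u_3.
\end{equation}
Define $\eta(k,y)$ by requiring that, for all $u$,
\[\eta(k,y)\cdot u=y_1c_2+y_2c_3+y_3c_1+y_4k_1u_1+k_2k_3u_1.\]
This is possible because the right side is linear in $u$. At $u=k$ all three $c_j$ vanish, which gives \eqref{etak}.

Since $\sum_{y_1,y_2}(-1)^{y_1y_2+sy_1+ty_2}=2(-1)^{st}$, summing over $y$ gives
\[\widehat{f'}(z,v,u)=4\sum_\theta f(\theta)(-1)^{z\cdot\theta+(v_1+c_2)(v_2+c_3)+(v_3+c_1)(v_4+k_1u_1)+k_2k_3u_1}.\]
By \eqref{crossid}, for fixed $(z,v,u)$ the exponent is an affine function of $\theta$. Hence $\widehat{f'}(z,v,u)=\pm4\widehat f(z')$ for some $z'\in V$.
\end{proof}

\begin{proposition}\label{quadratize}
If there is a seed of size $M$, then there is a quadratic seed of size $16^jM$ for some $j\geq0$.
\end{proposition}
\begin{proof}
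First append to each $\theta\in A$ a coordinate $\ell$, equal to $0$ if $\varepsilon(\theta)$ is real and to $1$ otherwise. As characters and rows of $H$ are real, each Fourier coefficient of the new array $hh'\varepsilon$ is an old one or its complex conjugate. So we still have a seed, and now $\varepsilon=i^\ell(-1)^P$ for some multilinear polynomial $P$ in the coordinates.

Suppose $\deg P\geq3$, and choose a monomial $k_1k_2k_3P_1$ of $P$ of top degree. Apply Lemma \ref{cubic} to $\varepsilon$. The support $A'$ of $\varepsilon'$ is in bijection with $A\times\F_2^4$. Let $H'$ be the tensor product of $H$ with the character table of $\F_2^4$. The product of $\varepsilon'$ with two rows of $H'$ is a character times $(hh'\varepsilon)'$, so $(A',\varepsilon',H')$ is a seed of size $16M$. Its sign polynomial is $P+y_1y_2+y_3y_4$. By \eqref{etak}, on $A'$ we may replace the chosen monomial by $(\eta\cdot k+y_4k_1)P_1$, where $\eta$ now denotes the last three coordinates. This expression has lower degree. Thus each step removes a monomial of top degree and introduces only monomials of lower degree, and after finitely many steps $\deg P\leq2$.
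\end{proof}

\section{Examples}
Theorem \ref{seedtoMUB} gives something new as soon as we have a seed whose size is not a power of two. Our first examples rest on the fact that $|\pm2^j\pm i|$ does not depend on the signs. We take two bent functions of Maiorana--McFarland type \cite{McF}, one real and one imaginary, on disjoint sets of different sizes.

\begin{proposition}\label{explicitseed}
Let $j\geq1$ and $m=4^j+1$. There is a quadratic seed of size $2^{2j+4}m$ with $2j+2$ terms.
\end{proposition}
\begin{proof}
Let $t=2j+2$, and regard $\F_2^{j+2}$ as a coordinate subspace of $\F_2^t$. Put $A=A_0\cup A_1$, where
\[A_0=\{(u,v,0):u,v\in\F_2^t\},\qquad A_1=\{(u,v,1):u,v\in\F_2^{j+2}\},\]
and put $\varepsilon(u,v,\ell)=i^\ell(-1)^{u\cdot v}$. Then $|A|=4^t+4^{j+2}=2^{2j+4}m$.

There is a real Hadamard matrix $H_0$ of order $4m=2^t+4$. For $j=1$ we may use the Paley matrix of order $20$; in general, Turyn \cite{Turyn} constructed one of each order $4(1+2^a10^b26^c)$. Label the columns of $H_0$ by the disjoint union of $\F_2^t$ and $\F_2^2$. For $x\in\F_2^t$ and a row $\rho$ of $H_0$, define a row $h$ of $H$ by
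\[h(u,v,0)=(-1)^{x\cdot u}\rho(v),\qquad h(u,v,1)=(-1)^{x\cdot(u,v')}\rho(v'').\]
In the second formula $v=(v',v'')\in\F_2^j\times\F_2^2$, so that $(u,v')\in\F_2^{j+2}\times\F_2^j=\F_2^t$. Up to the order of its columns, $H$ is the tensor product of the character table of $\F_2^t$ with $H_0$. So $H$ is a Hadamard matrix.

On each $A_\ell$, the product of two rows of $H$ and a character has the form $(-1)^{u\cdot x_\ell+g_\ell(v)}$, for some function $g_\ell$ and some $x_\ell$ in the same space as $u$. Multiplying by $(-1)^{u\cdot v}$ and summing over $u$ leaves only the term $v=x_\ell$. Therefore every Fourier coefficient of $hh'\varepsilon$ is one of the numbers $\pm2^t\pm2^{j+2}i$.
\end{proof}

Together with Theorem \ref{seedtoMUB}, this gives the following.
\begin{theorem}\label{explicit}
For $j\geq1$ and $n\geq6j+9$ we have $N\big((4^j+1)2^n\big)\geq2^{n-2j-4}+1$. In particular,
\[N(d)\geq\frac d{320}+1\qquad\text{for }d=5\cdot2^n,\ n\geq15.\]
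\end{theorem}
The smallest case is a set of $513$ MUBs in dimension $163840$, where $\sqrt d<405$. Tensor products of prime power sets give six bases in each of the dimensions $5\cdot 2^n$ above.

\section{Existence of seeds}
Throughout this section, $m>1$ is an integer whose prime divisors are all congruent to $1$ modulo $4$. Then $m=\alpha^2+\beta^2$ for coprime positive integers $\alpha$ and $\beta$. By a theorem of Seberry \cite{Seberry}, every odd number times a sufficiently large power of two is the order of a real Hadamard matrix. We fix a real Hadamard matrix $H_0$ of even order $r=2^em$.

The construction has three steps. We first write down a perfect array with Gaussian integer entries, divided into $r$ parts whose signs can be changed freely. We then make all its nonzero entries equal in modulus. Finally we enlarge each part until it fills a whole space, at which point $H_0$ supplies the Hadamard matrix.

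\subsection{Robust arrays}
Suppose the points of $V$ are colored with $1,\dots,r$. We call an array \emph{robust} if it is perfect, and stays perfect when it is negated on any union of color classes. The \emph{mass} of a color is the sum of $|f(x)|^2$ over its class. Our starting point is made of pieces with disjoint Fourier supports, in the manner of the building sets of Davis and Jedwab \cite{DJ}, except that one real and one imaginary piece meet at each character.

\begin{lemma}\label{start}
There is a robust array in which all $r$ colors have the same mass, this mass is a power of two, and the entries of each color are, up to a common factor $1$ or $i$, integers with no common odd prime divisor.
\end{lemma}
\begin{proof}
Let $T$ be a large power of two, and put $P=rT/(2m)$, which is also a power of two. We seek positive integers $p_\gamma,q_\gamma$ $(1\leq\gamma\leq r/2)$ with
\begin{equation}\label{masses}
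p_\gamma\alpha^2+q_\gamma\beta^2=T,\qquad\sum_\gamma p_\gamma=\sum_\gamma q_\gamma=P.
\end{equation}
Choose $p_0$ with $p_0\alpha^2\equiv T\pmod{\beta^2}$. Since $P\alpha^2\equiv Pm=(r/2)T$, we have $P\equiv(r/2)p_0\pmod{\beta^2}$. So there are integers $p_\gamma\equiv p_0\pmod{\beta^2}$ with sum $P$, each within $\beta^2$ of their average $T/m$. The first equation in \eqref{masses} then defines integers $q_\gamma$ with sum $P$, each within $\alpha^2$ of $T/m$. All of these are positive when $T$ is large.

Let $\Omega$ be a space with $2P$ points, divided into halves $\Omega_0$ and $\Omega_1$. Choose arrays $F_1,\dots,F_{r/2}$ whose supports partition $\Omega$, where $F_\gamma$ equals $\alpha$ at $p_\gamma$ points of $\Omega_0$ and $\beta$ at $q_\gamma$ points of $\Omega_1$. Likewise choose $F_{r/2+1},\dots,F_r$ whose supports partition $\Omega$, where $F_{r/2+\gamma}$ equals $i\alpha$ at $p_\gamma$ points of $\Omega_1$ and $i\beta$ at $q_\gamma$ points of $\Omega_0$. For all $z\in\Omega$ and all choices of signs,
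\[\Big|\sum_{\gamma=1}^r\pm F_\gamma(z)\Big|^2=\alpha^2+\beta^2.\]
Let $\mathbf e_1,\dots,\mathbf e_r$ be the standard basis of $\F_2^r$. Define $f$ on $\F_2^r\times\Omega$ by $f(\mathbf e_\gamma,x)=\widehat{F_\gamma}(x)$ and $f=0$ elsewhere, and give $(\mathbf e_\gamma,x)$ the color $\gamma$. After any change of signs of colors, the Fourier coefficients of $f$ have the form $|\Omega|\sum\pm F_\gamma(z)$, so $f$ is robust. Each color has mass $|\Omega|T$ by Parseval's identity. By Fourier inversion, an odd prime dividing all values of $\widehat{F_\gamma}$ would divide both $\alpha$ and $\beta$.
\end{proof}

\subsection{Mixing entries}
An arbitrary permutation of the entries of a perfect array is rarely perfect. We now show that it becomes perfect once the entries are repeated with suitable signs, on sets which do not depend on the permutation.

\begin{lemma}\label{permute}
Let $V$ be a nonzero space. There are a space $W$ and pairwise disjoint sets $W_k\subseteq W$ $(k\in V)$, whose common size is a power of $4$, with the following property. For every permutation $\pi$ of $V$ there is a function $s_\pi:\bigcup_kW_k\to\{\pm1\}$ such that, for every perfect array $f$ on $V$, the array
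\[f^\pi(\theta)=\begin{cases}s_\pi(\theta)f(k)&\theta\in W_{\pi(k)},\\0&\theta\notin\bigcup_kW_k\end{cases}\]
is perfect.
\end{lemma}
\begin{proof}
Let $E$ be the field of order $|V|$, and let $Y=E\times E$ with the form $\Tr(xx'+yy')$. For each two-element subset $B$ of $V$, choose two distinct points $y_{B,k}\in Y$ $(k\in B)$. Let $W$ be the direct sum of one copy of $Y$ for each $B$, and put
\[W_k=\{\theta\in W:\theta_B=y_{B,k}\text{ for all }B\ni k\}.\]
These sets have a common size, which is a power of $|Y|$ and hence of $4$. The coordinate $B=\{k,k'\}$ separates $W_k$ from $W_{k'}$.

Now fix $\pi$. Any two points of $V$ form an affine line. So for each $B$ there is an $\F_2$-affine map $\lambda_B:V\to E$ whose zero set is exactly $\pi^{-1}(B)$, and an affine map $\mu_B:V\to Y$ with $\mu_B(k)=y_{B,\pi(k)}$ for both $k\in\pi^{-1}(B)$. For $z\in W$ with components $z_B=(z_B',z_B'')$, put
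\[U_k(z)=\prod_B(-1)^{\Tr(\lambda_B(k)z'_Bz''_B)+\mu_B(k)\cdot z_B}.\]
If $\pi(k)\notin B$, the Fourier transform of the factor indexed by $B$ is $\pm|E|$ everywhere on $Y$. If $\pi(k)\in B$, it is $|Y|$ at $y_{B,\pi(k)}$ and zero elsewhere. Therefore $\widehat{U_k}$ vanishes off $W_{\pi(k)}$ and takes the values $\pm\kappa$ on it, where $\kappa>0$ does not depend on $k$. Let $s_\pi$ be the sign of $\widehat{U_k}$ on $W_{\pi(k)}$. Then $f^\pi=\kappa^{-1}\sum_kf(k)\widehat{U_k}$, and so
\[\widehat{f^\pi}(z)=\frac{|W|}\kappa\sum_{k\in V}f(k)U_k(z).\]
For fixed $z$, the exponent in $U_k(z)$ is an affine function of $k$. The last sum is therefore $\pm\widehat f(z')$ for some $z'\in V$.
\end{proof}

This lets us forget the positions of the entries. A \emph{list} is a finite multiset of complex numbers, in which we disregard signs and zero entries. A list with colored entries is \emph{realizable} if, for some $j\geq0$, there is a robust array whose entries, with their colors, form $4^j$ copies of the list. To \emph{mix} two entries $c,c'$ of the same color is to replace them by the four entries
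\[\frac{c+c'}2,\quad\frac{c+c'}2,\quad\frac{c-c'}2,\quad\frac{c-c'}2\]
of that color. This preserves the mass of each color. We allow $c'=0$, in which case we say that $c$ is \emph{split} into four copies of $c/2$.

\begin{lemma}\label{mix}
Mixing two entries of a realizable list gives a realizable list.
\end{lemma}
\begin{proof}
Let $f$ be a robust array on $V$ whose entries form $4^j$ copies of the list. Choose disjoint sets $C,C'\subseteq V$ of size $4^j$ carrying the copies of $c$ and of $c'$. If $c'=0$, we first enlarge $V$ so that it has enough zeros, and we give $C'$ the color of $C$. Let $\pi$ be an involution which exchanges $C$ with $C'$ and fixes all other points.

Apply Lemma \ref{permute}, give $W_k$ the color of $k$, and let $g=f^{\mathrm{id}}$ and $g'=f^\pi$. Since $\pi$ preserves colors and the signs in that lemma do not depend on $f$, both $g$ and $g'$ are robust. They have the same norm. On $W\times\F_2$, colored by the first component, define
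\[f_1(\theta,u)=\tfrac12\big(g(\theta)+(-1)^ug'(\theta)\big).\]
Then $\widehat{f_1}(z,0)=\widehat g(z)$ and $\widehat{f_1}(z,1)=\widehat{g'}(z)$, and the same holds after changing signs of colors. So $f_1$ is robust.

Let $\theta\in W_k$. If $k\notin C\cup C'$, the two values $f_1(\theta,0)$ and $f_1(\theta,1)$ are $\pm f(k)$ and $0$ in some order. If $k\in C\cup C'$, they are $\pm(c+c')/2$ and $\pm(c-c')/2$. Thus the entries of $f_1$ form $4^j|W_k|$ copies of the mixed list.
\end{proof}

\begin{lemma}\label{euclid}
A list of integers of one color, with no common odd prime divisor, can be transformed by repeated mixing into a list whose entries are all powers of two (with exponents in $\Z$).
\end{lemma}
\begin{proof}
Every nonzero entry that arises has the form $\pm2^lo$, with $l\in\Z$ and $o$ a positive odd integer, its \emph{odd part}. Call the entry a \emph{unit} if $o=1$. Splitting lowers $l$ by one and preserves $o$.

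We first produce one unit. Given two entries with odd parts $o>o'$, we split until we have entries $2^lo$ and $2^lo'$ with the same $l$, and mix these. The odd parts of the new entries $2^l(o\pm o')/2$ are both smaller than $o$, and their greatest common divisor is $\gcd(o,o')$. Repeating this, we reach an entry with odd part $\gcd(o,o')$. Bringing in the other original entries one at a time, we reach a unit. So we may assume that the list is $(u,\mathbf x)$, where $u$ is a unit and $\mathbf x$ is a list.

Next we claim that, for all large $j$, the list $(2^ju,\mathbf x)$ can be mixed into units. Mixing an entry $2^lo$, where $o\geq3$, with the unit $2^l$ gives entries with odd parts at most $(o+1)/2<o$. By induction on $o$, a finite supply of suitable units is enough to turn all of $\mathbf x$ into units. When $j$ is large, splitting $2^ju$ provides this supply, and whatever is left over consists of units. This proves the claim, and we fix such a $j$.

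Now split $\mathbf x$ into $4^j$ copies of $2^{-j}\mathbf x$. Any list of units of mass at least $u^2$ can absorb one of these copies, as follows. Split the units to a common value $2^{-l}u$ with $l\geq0$; there are then at least $4^l$ of them. Split the copy into $4^l$ copies of $2^{-j-l}\mathbf x$, and assign one unit to each. Each of the resulting lists is $2^{-j-l}(2^ju,\mathbf x)$, so by the claim it can be mixed into units. We are left with a list of units whose mass is again at least $u^2$. Starting from the single unit $u$, we absorb the $4^j$ copies in turn.
\end{proof}

\begin{proposition}\label{flat}
There is a robust array with entries in $\{0,\pm1,\pm i\}$ which has exactly $2^t$ nonzero entries of each color, for some $t$.
\end{proposition}
\begin{proof}
The entries of the array in Lemma \ref{start} form a realizable list. Apply Lemma \ref{euclid} to each color, carrying along the factor $i$ where it is present. Then split until all entries have the same modulus, a power of two. The resulting list is realizable by Lemma \ref{mix}. The masses have not changed, so all colors have the same number of entries and this number is a power of two. Rescaling an array which realizes the list gives the result.
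\end{proof}

\subsection{Filling a space}
We use the following theorem on tilings of product sets.
\begin{theorem}[Gruslys, Leader and Tomon \cite{GLT}]\label{GLT}
Let $\mathcal F$ be a family of subsets of a finite set $S$, and let $k$ be a positive integer. Suppose that some multiset of members of $\mathcal F$ covers every point of $S$ exactly $k$ times, and that another covers every point a positive number of times congruent to $1$ modulo $k$. Then some power $S^n$ can be partitioned into sets of the form
\[\{x_1\}\times\dots\times\{x_{j-1}\}\times F\times\{x_{j+1}\}\times\dots\times\{x_n\},\qquad F\in\mathcal F.\]
\end{theorem}
The consequence we need is a weak form of a result of Gruslys \cite{Gruslys}. We include a short derivation.

\begin{lemma}\label{tile}
Let $X\subseteq\F_2^s$ with $s\geq1$ and $|X|=2^t$. For all large $R$, the space $\F_2^R$ can be partitioned into images of $X$ under injective affine maps $\F_2^s\to\F_2^R$.
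\end{lemma}
\begin{proof}
It is enough to find one such $R$. Let $S$ be the group $\F_2^{3s}$, written multiplicatively with basis $g_1,\dots,g_{3s}$, and let $\mathcal F$ be the family of images of $X$ under injective affine maps $\F_2^s\to S$. The translates of one member cover every point $2^t$ times. Identify subsets of $S$ with elements of the group ring $\Z[S]$, and let $\mathcal I$ be the $\Z$-span of $\mathcal F$. This is an ideal, and it is invariant under the automorphisms of $S$. We will show that $S\in\mathcal I$. Replacing the coefficients in an expression for $S$ by positive integers congruent to them modulo $2^t$ then gives the second multiset required by Theorem \ref{GLT}, and the lemma follows.

Translate $X$ so that it contains $(1,\dots,1)$. For $D\subseteq\{1,\dots,s\}$ put $\phi_D(x)=\prod_{j=1}^sg_{s+j}^{x_j}\prod_{j\in D}g_j^{x_j}$. Then $\phi_D(X)\in\mathcal F$, and
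\[\sum_D(-1)^{|D|}\phi_D(X)=\sum_{x\in X}\prod_{j=1}^sg_{s+j}^{x_j}\big(1-g_j^{x_j}\big)=g_{s+1}\cdots g_{2s}\prod_{j=1}^s(1-g_j).\]
So $\mathcal I$ contains $(1-h_1)\cdots(1-h_s)$ for all independent $h_1,\dots,h_s\in S$. The identity
\[(1-g)(1-h)+(1-g)(1-gh)=2(1-g)\]
lets us trade one factor at a time for a factor $2$, giving $2^{s-1}(1-g)\in\mathcal I$ for every $g\in S$. Hence $2^{s-1}|X|\equiv2^{s-1}\phi_\emptyset(X)\equiv0\pmod{\mathcal I}$, and so $2^{2s}\in\mathcal I$. Finally expand
\[S=\prod_{j=1}^{3s}\big(2-(1-g_j)\big).\]
Each term has at least $s$ factors $1-g_j$ or at least $2s$ factors $2$, so each term lies in $\mathcal I$.
\end{proof}

\begin{theorem}\label{seedexists}
There is a seed whose size is $m$ times a power of two.
\end{theorem}
\begin{proof}
Let $f$ be the array of Proposition \ref{flat}, on a space $V$, and let $X_\gamma$ be the part of its support with color $\gamma$. Take $R$ large, and put $Y=\F_2^R$ and $\Lambda=\F_2^{R-t}$. By Lemma \ref{tile}, for each $\gamma$ there are injective affine maps $\phi_{\gamma,v}:V\to Y$ $(v\in \Lambda)$ such that the sets $\phi_{\gamma,v}(X_\gamma)$ partition $Y$.

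We first arrange that the tilings for different colors use the same linear maps. Let
\[J=\Lambda^r\times Y^{r-1},\qquad Z=Y^r\times \Lambda^{r-1}.\]
For $j=(v,w)\in J$, define $\Phi_{\gamma,j}:V\to Z$ by
\[\Phi_{\gamma,j}(x)=\Big(\big(\phi_{1,v_1}(x),\dots,\phi_{r,v_r}(x)\big)+w^{(\gamma)},\ v_{(\gamma)}\Big).\]
Here $w^{(\gamma)}$ is $w$ with a zero inserted in position $\gamma$, and $v_{(\gamma)}$ is $v$ with entry $\gamma$ deleted. The linear part of $\Phi_{\gamma,j}$ does not depend on $\gamma$. Moreover, for each $\gamma$ the map $(j,x)\mapsto\Phi_{\gamma,j}(x)$ is a bijection $J\times X_\gamma\to Z$. Indeed, component $\gamma$ in $Y^r$ determines $v_\gamma$ and $x$, the components in $\Lambda^{r-1}$ determine the rest of $v$, and the remaining components then determine $w$.

Let $A=\{\mathbf e_1,\dots,\mathbf e_r\}\times Z\times J$, a subset of the space $\F_2^r\times Z\times J$. Define $\varepsilon$ on $A$ by
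\[\varepsilon\big(\mathbf e_\gamma,\Phi_{\gamma,j}(x),u\big)=f(x)(-1)^{u\cdot j}\qquad(x\in X_\gamma,\ \ j,u\in J).\]
Let $H$ be the tensor product of $H_0$ with the character table of $Z\times J$. The product of two rows of $H$ and a character has the form $(\mathbf e_\gamma,\theta,u)\mapsto s_\gamma(-1)^{z\cdot\theta+u\cdot j_0}$, with $s_\gamma=\pm1$, $z\in Z$ and $j_0\in J$. When we multiply by $\varepsilon$ and sum over $A$, the sum over $u$ forces $j=j_0$ and leaves
\[|J|\sum_{\gamma=1}^rs_\gamma\sum_{x\in X_\gamma}f(x)(-1)^{z\cdot\Phi_{\gamma,j_0}(x)}.\]
Since the maps $\Phi_{\gamma,j_0}$ have a common linear part, the last factor is one fixed character of $V$ times a sign depending only on $\gamma$. As $f$ is robust, the whole expression has modulus $|J|\,\|f\|$. Therefore $(A,\varepsilon,H)$ is a seed, of size $r|Z||J|$.
\end{proof}

We have arrived at our main result.
\begin{theorem}\label{main}
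Let $m$ be a positive integer whose prime divisors are all congruent to $1$ modulo $4$. There is an integer $j=j(m)$ such that, for all sufficiently large $n$, there exist $2^{n-j}$ pairwise unbiased quaternary Hadamard matrices of order $m2^n$. Consequently there is a constant $c(m)>0$ such that
\[c(m)\,d\leq N(d)\leq d+1\qquad\text{for all }d=m2^n.\]
\end{theorem}
\begin{proof}
For $m=1$ we may use the Kerdock bases. For $m>1$, Theorem \ref{seedexists} and Proposition \ref{quadratize} give a quadratic seed of size $m2^j$ for some $j$, and Theorem \ref{seedtoMUB} gives the matrices. Thus $N(d)>d/(m2^j)$ for large $n$. Decreasing the constant takes care of the finitely many remaining $n$.
\end{proof}
\begin{corollary}
For every $k$, the ratio $N(d)/d$ is bounded away from zero on an infinite set of dimensions with exactly $k+1$ distinct prime divisors.\qed
\end{corollary}

\section{Linked simplices and the real case}
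Kodalen \cite{Kodalen} showed that a LSSD with $w$ fibers of size $v$ is equivalent to a set of $w$ regular simplices in $\mathbb R^{v-1}$ with only two inner products between vectors of distinct simplices. Our matrices give a complex analogue. By a regular simplex in $\C^{d-1}$ we mean $d$ unit vectors with pairwise inner product $-1/(d-1)$.

\begin{corollary}
Let $d=5\cdot2^n$ with $n\geq15$. There are $d/320$ regular simplices in $\C^{d-1}$ such that the inner products between vectors of distinct simplices take at most eight values, none of them equal to $1$.
\end{corollary}
\begin{proof}
Take the matrices \eqref{Ka} built from the seed of Proposition \ref{explicitseed} with $j=1$. Multiply each row by a power of $i$ so that its first entry is $1$, delete that entry, and divide by $\sqrt{d-1}$. The rows of each matrix now form a regular simplex. An inner product between distinct simplices has the form $(\zeta-1)/(d-1)$, where $\zeta$ is one of the eight Gaussian integers of norm $d$.
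\end{proof}

Real matrices would give two inner products here, and hence a LSSD. Our last result shows that no seed with $\varepsilon=\pm1$ has size divisible by an odd prime. It also shows that Theorem \ref{seedexists} covers every odd part that the size of a seed can have.

\begin{proposition}
Let $(A,\varepsilon,H)$ be a seed of size $M$ in a space $V$.
\begin{enumerate}[(i)]
\item Every odd prime divisor of $M$ is congruent to $1$ modulo $4$.
\item If the values of $\widehat\varepsilon$ differ only by powers of $i$, in particular if $\varepsilon$ is real, then $M$ is a power of two.
\end{enumerate}
\end{proposition}
\begin{proof}
Taking $h=h'$ shows that each $\widehat\varepsilon(z)$ is a Gaussian integer of norm $M$. By Fourier inversion, a common divisor of these numbers divides $|V|\varepsilon(\theta)$ for $\theta\in A$, so its norm is a power of two. A prime congruent to $3$ modulo $4$ which divides $M$ divides every Gaussian integer of norm $M$, and this proves (i). In (ii), $\widehat\varepsilon(0)$ is itself a common divisor.
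\end{proof}

We therefore leave open whether $N(3\cdot2^n)$ grows linearly, and whether there are non-degenerate LSSDs with a number of fibers linear in $v$ when $v$ is not a power of two.

\end{document}
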